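\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\co}{\operatorname{co}}
\newcommand{\MOT}{\operatorname{MOT}}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{Martingale rearrangements of lifted peacocks and stability of martingale transport with a continuum of marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stability of the one dimensional Martingale Optimal Transport problem when a marginal is prescribed at every date of $[0,1]$. For two dates, stability always holds. For a continuum of dates it can fail, as follows from work of Lowther, and the problem is to decide which perturbations of the marginals are harmless. We solve this problem for payoffs which depend on finitely many dates. Given any uniformly convergent sequence of peacocks, we determine exactly which martingales fitting the limit can be approximated by martingales fitting the terms of the sequence. When the limiting marginals are atomless, stability turns out to be equivalent to the convergence of obstructed shadows. When they have a positive continuous density, it is equivalent to an explicit condition on call prices. At every peacock, strong one sided convergence of either the calendar spreads or the butterfly spreads is sufficient. The proof resembles the lifted martingale rearrangement of Jourdain and Margheriti: mass is exchanged between labels, without changing any marginal, so that each label evolves as a martingale.
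\end{abstract}

\section{Introduction}

Let $\mu=(\mu_t)_{t\in[0,1]}$ be a peacock \cite{HPRY}, by which we mean a family of probability measures on $\R$ with finite first moment which is nondecreasing for the convex order $\le_{cx}$ and right continuous for the Wasserstein distance $\W_1$. We write $X$ for the canonical process on the space of c\`adl\`ag paths, $(\mathcal F_t)$ for the filtration that it generates, and
\[
\M(\mu)=\left\{P\mid X\text{ is a $P$-martingale and }X_t\sim\mu_t\text{ for all }t\in[0,1]\right\}.
\]
This set is nonempty by Kellerer's theorem \cite{Ke72}. Convergence of laws of processes will always mean weak convergence of all finite dimensional distributions. A \emph{payoff} is a function $\Phi=g(X_{t_1},\dots,X_{t_m})$, where $g$ is continuous with at most linear growth. The Martingale Optimal Transport (MOT) problem with full marginals is
\begin{equation}\tag{MOT}
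\MOT_\Phi(\mu)=\inf_{P\in\M(\mu)}\E^P[\Phi].
\end{equation}

The call function of a finite measure $\eta$ with finite first moment is $C_\eta(x)=\int_\R(y-x)^+\,\eta(dy)$. We abbreviate $C_t=C_{\mu_t}$ and denote the supremum norm by $\|\cdot\|$. Throughout, $(\mu^n)_{n\ge1}$ is a sequence of peacocks whose call functions $C^n_t$ satisfy
\begin{equation}\label{H}
\sup_{t\in[0,1]}\|C^n_t-C_t\|\underset{n\to+\infty}{\longrightarrow}0.
\end{equation}
If $t\mapsto\mu_t$ is continuous, then by monotonicity this only means that $\W_1(\mu^n_t,\mu_t)\to0$ for each $t$. We call the sequence \emph{stable} if $\MOT_\Phi(\mu^n)\to\MOT_\Phi(\mu)$ for every payoff $\Phi$. Our aim is to characterise the stable sequences.

The MOT problem goes back to Beiglb\"ock, Henry-Labord\`ere and Penkner \cite{BHP} and to Galichon, Henry-Labord\`ere and Touzi \cite{GHT}. Its version with full marginals gives model-free price bounds given a whole surface of call prices. It was studied by Hobson \cite{Ho16}, Henry-Labord\`ere, Tan and Touzi \cite{HTT}, K\"allblad, Tan and Touzi \cite{KTT}, and Guo, Tan and Touzi \cite{GTT}. Such a surface is always obtained by interpolation or discretisation, so the bounds are only meaningful if they are stable. For two marginals on the line, stability was proved by Backhoff-Veraguas and Pammer \cite{BP} and by Wiesel \cite{Wi}. It was then extended to the adapted topology \cite{BJMP}, to couplings with an additional parameter \cite{JP} and to supermartingales \cite{DGN}. In higher dimension it fails in general \cite{BrJu}, and Mattesini and Wiesel \cite{MW} recover it under a nondegeneracy assumption.

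A continuum of dates behaves differently. Lowther \cite{Lo} associates with each continuous peacock a distinguished martingale, which depends continuously on the peacock. He proves that no other choice is continuous, using the density of the peacocks which are fitted by a single martingale. Hence a continuous peacock fitted by two different martingales is always the limit of an unstable sequence. We are not aware of any earlier criterion which separates the stable sequences from the others.

A related construction is the martingale rearrangement introduced by Wiesel \cite{Wi}, in the form given to it by Jourdain and Margheriti \cite{JM}. These authors first lift a coupling by attaching a label to each particle, following Beiglb\"ock and Juillet \cite{BJ21}. They then repair the martingale property by exchanging mass between labels, which leaves the marginals untouched. Inequalities bearing on groups of labels, known as the barycentre dispersion assumption, guarantee that the exchanges can be made at a cost equal to the barycentre defect. Repeating this at each date of a fine grid is of no use here, because the sum of the defects need not remain small as the mesh vanishes. In Section \ref{sec:rearr} we exchange mass between labels for all dates together. Each group of labels is given a lower barrier for its call function, and where \cite{JM} uses an explicit pairing, we use a selection in the core of a supermodular game. The resulting cost does not depend on the number of dates.

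The best barriers are obtained by iterating convex hulls. For $s\le t$ and a convex function $\phi:\R\to\R$, let
\begin{equation}\label{defT}
T_{s,t}\phi=\inf_{s=t_0\le\dots\le t_N=t}\phi_N,\qquad\text{where}\quad\phi_0=\phi,\quad\phi_{j+1}=\co\left(\phi_j+C_{t_{j+1}}-C_{t_j}\right),
\end{equation}
and $\co$ denotes the largest convex minorant. Define $T^n_{s,t}$ in the same way from $\mu^n$. In Section \ref{sec:limits} we prove our main result, Proposition \ref{main}: a law $P\in\M(\mu)$ is a limit of laws $P^n\in\M(\mu^n)$ iff
\begin{equation}\label{crit}
\forall s<t,\ \forall A\in\mathcal F_s,\qquad C^A_t\le\liminf_{n\to+\infty}T^n_{s,t}C^A_s,\qquad\text{where}\quad C^A_t(x)=\E^P[\mathbf 1_A(X_t-x)^+].
\end{equation}
Nothing is assumed beyond \eqref{H}. In Section \ref{sec:stab} we deduce necessary and sufficient conditions for stability which involve the marginals only (Propositions \ref{stab} and \ref{explicit}). As an illustration, we show that trinomial trees give a stable approximation of the Brownian marginals, whereas binomial trees do not.

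We close this introduction with some elementary facts which will be used repeatedly.
\begin{enumerate}[(1)]
\item\label{f1} The function $C_\eta$ is convex and $\eta(\R)$-Lipschitz, with second derivative $\eta$. For measures of equal mass, $\|C_\eta-C_{\eta'}\|\le\W_1(\eta,\eta')$, and uniform convergence of the call functions is equivalent to convergence in $\W_1$.
\item\label{f2} If $\eta\le_{cx}\eta'$, then $C_{\eta'}-C_\eta$ is nonnegative and vanishes at $\pm\infty$. Conversely, if $\phi$ is convex and $\phi-C_\eta$ is nonnegative and vanishes at $\pm\infty$, then $\phi=C_{\eta'}$ for some $\eta'\ge_{cx}\eta$.
\item\label{f3} The map $t\mapsto C_t$ is c\`adl\`ag for $\|\cdot\|$. So for $\omega>0$, any interval $[a,b]$ has a subdivision $a=t_0<\dots<t_N=b$ such that $\|C_t-C_{t_j}\|\le\omega$ for $t\in[t_j,t_{j+1})$.
\item\label{f4} If $h$ is continuous and has a convex minorant, then $\co h$ is affine near each point where $\co h<h$.
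\item\label{f5} Let $f\ge\phi$ be continuous, with $\phi$ convex. If $f$ is convex near each point where $f>\phi$, then $f$ is convex. Indeed, every $x$ then satisfies $2f(x)\le f(x-r)+f(x+r)$ for all small $r$.
\end{enumerate}

\section{Martingale rearrangements of lifted peacocks}\label{sec:rearr}

\subsection{Lifted peacocks and subsolutions}\label{sec:lift}

Fix $0\le a<b\le1$ and a finite set $K$ of labels, with cardinality $\kappa$. For a family $(z^k)_{k\in K}$ of functions or measures and $S\subset K$, we write $z^S=\sum_{k\in S}z^k$. A \emph{lifted peacock} over $\mu$ on $[a,b]$ is a family $(\mu^k_t)_{k\in K,t\in[a,b]}$ of finite measures such that $\mu^K_t=\mu_t$ and each map $t\mapsto\mu^k_t$ is nondecreasing for the convex order. These maps are right continuous, since the increments of $C_{\mu^k_t}$ are dominated by those of $C_t$.

Lifted peacocks can be used to extend martingales. Suppose that a martingale $(X_t)_{t\le a}$ and a label $L$ known at time $a$ satisfy $\mathbb P(L=k,X_a\in\cdot)=\mu^k_a$. For each label of positive mass, Kellerer's theorem provides a martingale law $Q^k$ on $[a,b]$ whose marginals are the normalised measures $\mu^k_t$. After time $a$, let the path follow $Q^L$ conditioned to start from $X_a$, independently of the rest of the past. The result is a martingale on $[0,b]$ such that $\mathbb P(L=k,X_t\in\cdot)=\mu^k_t$ for $t\in[a,b]$. We say that $X$ has been \emph{continued along} the lifted peacock.

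A \emph{subsolution} for $\mu$ on $[a,b]$ is a family $(Z_t)_{t\in[a,b]}$ of convex functions from $\R$ to $\R$ such that
\[
\forall x\in\R,\quad t\mapsto C_t(x)-Z_t(x)\text{ is nondecreasing}.
\]
We do not require $Z$ to be monotone in time. For a lifted peacock, $(C_{\mu^S_t})_t$ is a subsolution for every $S\subset K$, because $C_t-C_{\mu^S_t}=C_{\mu^{K\setminus S}_t}$. So a family can be close to a lifted peacock only if each of its partial sums is close to a subsolution. The next proposition shows that this is the only obstruction, although the subsolutions attached to different groups of labels need not be compatible.

\begin{proposition}\label{rearr}
Let $(\alpha^k)_{k\in K}$ be finite measures with sum $\mu_a$, let $z^k_t:\R\to\R$ for $k\in K$ and $t\in[a,b]$, and let $\delta\ge0$. Suppose that $\sup_t\|z^K_t-C_t\|\le\delta$, and that for each $S\subset K$ there is a subsolution $Y^S$ such that
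\[
\|z^S_a-C_{\alpha^S}\|\le\delta\quad\text{and}\quad\sup_{t\in[a,b]}\|Y^S_t-z^S_t\|\le\delta.
\]
Then there is a lifted peacock over $\mu$ on $[a,b]$ such that
\[
\forall k\in K,\quad\mu^k_a=\alpha^k\quad\text{and}\quad\sup_{t\in[a,b]}\|C_{\mu^k_t}-z^k_t\|\le2\kappa\delta.
\]
\end{proposition}

\begin{remark}
To compare with \cite{Wi,JM}, suppose that $\mu_t=\mu_0$ for $t<1$. Let $\pi$ be a coupling of $\mu_0$ and $\mu_1$, with barycentre defect $\epsilon_\pi=\int|\int y\,\pi_x(dy)-x|\,\mu_0(dx)$. Given a finite Borel partition $(E_k)$ of $\R$, let $z^k_t$ for $t<1$, resp. $z^k_1$, be the call function of the first, resp. second, marginal of the restriction of $\pi$ to $E_k\times\R$. Jensen's inequality gives $z^{K\setminus S}_1\ge z^{K\setminus S}_0-\epsilon_\pi$. Lowering $z^S_1$ by $\epsilon_\pi$ therefore produces a subsolution, and Proposition \ref{rearr} applies with $\delta=\epsilon_\pi$. Thus $\delta$ plays the part of the barycentre defect.
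\end{remark}

\subsection{Construction of the rearrangement}

A family $(G^S)_{S\subset K}$ of functions is called supermodular if $G^S+G^{S'}\le G^{S\cup S'}+G^{S\cap S'}$ pointwise for all $S,S'\subset K$. Here and for the barriers $Y^S,Z^S$, the superscript is an index and does not denote a sum. The exchange of mass at one date is provided by the following lemma, which we prove at the end of the section.

\begin{lemma}\label{core}
Let $(G^S)_{S\subset K}$ be a supermodular family of convex functions from $\R$ to $\R$, with $G^\emptyset=0$. Then there are convex functions $(w^k)_{k\in K}$ such that $w^K=G^K$ and $w^S\ge G^S$ for all $S\subset K$.
\end{lemma}

For constant functions, this is Shapley's theorem that a convex game has a nonempty core \cite{Sh}. The point is that an element of the core can be selected convexly in $x$. Since the lemma involves no loss, it can be applied at arbitrarily many dates.

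\begin{proposition}\label{sandwich}
Let $(\alpha^k)_{k\in K}$ be finite measures with sum $\mu_a$. Let $(Z^S)_{S\subset K}$ be subsolutions on $[a,b]$ such that $(Z^S_t)_S$ is supermodular for each $t$, $Z^\emptyset=0$, $Z^K=C$ and $Z^S_a\le C_{\alpha^S}$ for all $S$. Then there is a lifted peacock over $\mu$ such that $\mu^k_a=\alpha^k$ and $C_{\mu^S_t}\ge Z^S_t$ for all $k$, $S$ and $t$.
\end{proposition}

\begin{proof}
We look for convex functions $w^k_t$, nondecreasing in $t$, such that
\begin{equation}\label{inv}
w^k_a=C_{\alpha^k},\qquad w^K_t=C_t,\qquad w^S_t\ge Z^S_t\quad\text{for all }S\subset K.
\end{equation}

We first construct them by induction on a finite set $\sigma\subset[a,b]$ which contains $a$. Let $r<t$ be consecutive points of $\sigma$, suppose that the $w^k_r$ are known, and set
\[
G^S=\max_{R\subset S}\left(Z^R_t+w^{S\setminus R}_r\right)=w^S_r+\max_{R\subset S}\left(Z^R_t-w^R_r\right).
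\]
The first expression shows that $G^S$ is convex and $G^\emptyset=0$. The second shows that $(G^S)$ is supermodular: if $R\subset S$ and $R'\subset S'$ are maximisers at some point, use $R\cup R'$ and $R\cap R'$ as competitors for $S\cup S'$ and $S\cap S'$. Moreover, by \eqref{inv} at time $r$ and the subsolution property,
\[
Z^R_t-w^R_r\le Z^R_t-Z^R_r\le C_t-C_r,
\]
with equality for $R=K$. Hence $G^K=C_t$. Let $(w^k_t)$ be given by Lemma \ref{core}. The choices $R=\emptyset$ and $R=S$ show that $w^k_t\ge w^k_r$ and $w^S_t\ge Z^S_t$, which completes the induction.

The functions just constructed satisfy
\begin{equation}\label{box}
C_{\alpha^k}(x)\le w^k_t(x)\le C_{\alpha^k}(x)+C_b(x)-C_a(x).
\end{equation}
The set of all families $(w^k_t(x))_{k,t,x}$ which satisfy \eqref{box} is compact for the product topology. Those which meet our requirements at the dates of $\sigma$ form a nonempty closed subset, which decreases as $\sigma$ increases. So some family meets the requirements at all dates. By \eqref{box} and \ref{f2}, it consists of the call functions of a lifted peacock.
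\end{proof}

\begin{proof}[Proof of Proposition \ref{rearr}]
We may take $Y^\emptyset=0$ and $Y^K=C$. Let $v(S)=|S|(\kappa-|S|)$ and $Z^S=Y^S-2\delta v(S)$, which is again a subsolution. If $S$ and $S'$ are not nested, then
\[
v(S)+v(S')-v(S\cup S')-v(S\cap S')=2\,|S\setminus S'|\,|S'\setminus S|\ge2.
\]
On the other hand $S\mapsto z^S$ is additive, so $Y^S+Y^{S'}\le Y^{S\cup S'}+Y^{S\cap S'}+4\delta$. It follows that $(Z^S_t)_S$ is supermodular. For $S\ne\emptyset,K$ we have $v(S)\ge1$, hence $Z^S_a\le z^S_a-\delta\le C_{\alpha^S}$. The lifted peacock given by Proposition \ref{sandwich} then satisfies
\[
z^k_t-(2\kappa-1)\delta\le Z^{\{k\}}_t\le C_{\mu^k_t}\le C_t-Z^{K\setminus\{k\}}_t\le z^k_t+2\kappa\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{core}]
We argue by induction on $\kappa$, the case $\kappa=1$ being trivial. Fix $k\in K$, and let $K'=K\setminus\{k\}$ and $h=G^K-G^{K'}$. By supermodularity,
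\begin{equation}\label{marg}
\forall S\subset K',\quad G^{S\cup\{k\}}-G^S\le h.
\end{equation}
In particular $G^{\{k\}}$ is a convex minorant of $h$, so $w^k=\co h$ satisfies $G^{\{k\}}\le w^k\le h$. Consider the reduced game in the sense of Davis and Maschler \cite{DM},
\[
\widehat G^S=\max\left(G^S,\ G^{S\cup\{k\}}-w^k\right),\qquad S\subset K'.
\]
We have $\widehat G^\emptyset=0$ and $\widehat G^{K'}=G^K-w^k$. The family $(\widehat G^S)$ is supermodular, as one sees by writing $\widehat G^S=\max_{R\subset\{k\}}(G^{S\cup R}-w^R)$ and taking unions and intersections of maximisers.

Let us check that $\widehat G^S$ is convex. If $\widehat G^S(x)>G^S(x)$, then $w^k(x)<h(x)$ by \eqref{marg}. By \ref{f4}, $w^k$ is affine near $x$, so $\widehat G^S$ is a maximum of two convex functions near $x$. Convexity follows from \ref{f5}.

The induction hypothesis now yields convex functions $(w^l)_{l\in K'}$ with sum $G^K-w^k$ such that $w^S\ge\widehat G^S$ for $S\subset K'$. The latter inequality says that $w^S\ge G^S$ and $w^{S\cup\{k\}}\ge G^{S\cup\{k\}}$.
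\end{proof}

\section{Limits of martingales with prescribed marginals}\label{sec:limits}

\subsection{The largest subsolution}

We collect the properties of the operators defined by \eqref{defT}.

\begin{lemma}\label{Tprop}
Let $\phi:\R\to\R$ be convex and $0\le s\le t\le1$.
\begin{enumerate}[(i)]
\item\label{T1} The family $(T_{s,r}\phi)_{r\in[s,1]}$ is a subsolution which starts from $\phi$. Every subsolution $Z$ on $[s,t]$ satisfies $Z_t\le T_{s,t}Z_s$.
\item\label{T2} The operator $T_{s,t}$ is order preserving and commutes with the addition of constants. For $r\in[s,t]$,
\[
\phi\le T_{s,t}\phi\le\phi+C_t-C_s\quad\text{and}\quad T_{r,t}\phi\le T_{s,t}\phi\le T_{r,t}\phi+\|C_r-C_s\|.
\]
\item\label{T3} Let $I$ be a compact interval and $(Z_r)_{r\in[s,t]}$ be convex functions on $I$ such that $C_r-Z_r$ is nondecreasing in $r$. Suppose that $Z_s\le\phi$ on $I$, and that $Z_r\le\phi$ at the endpoints of $I$ for all $r$. Then $Z_t\le T_{s,t}\phi$ on $I$.
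\item\label{T4} If $s<1$ and $\alpha$ is a measure such that $\alpha\le\mu_s$, there is a lifted peacock on $[s,1]$ with two labels such that $\mu^1_s=\alpha$ and $C_{\mu^1_r}=T_{s,r}C_\alpha$ for all $r\in[s,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{defT} we have $\phi\le\phi_N\le\phi+C_t-C_s$, and refining the subdivision decreases $\phi_N$. So $T_{s,t}\phi$ is convex, as the limit of a decreasing net of convex functions. Appending a point to a subdivision gives $T_{s,t}\phi\le T_{s,r}\phi+C_t-C_r$. If $Z$ is a subsolution, then $Z_{t_{j+1}}\le\co(Z_{t_j}+C_{t_{j+1}}-C_{t_j})$, whence $Z_t\le T_{s,t}Z_s$. This proves \ref{T1}.

In \ref{T2}, only the last two inequalities remain to be checked. The family equal to $\phi$ on $[s,r]$ and to $T_{r,\cdot}\phi$ afterwards is a subsolution, which gives the first one. The second follows from $T_{s,t}\phi\le T_{r,t}T_{s,r}\phi$, a consequence of \ref{T1}.

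For \ref{T3}, consider the function equal to $\max(Z_r,\phi)$ on $I$ and to $\phi$ elsewhere. It is continuous, and convex by \ref{f5}. These functions form a subsolution which starts from $\phi$, and \ref{T1} applies.

For \ref{T4}, take $Z^{\{1\}}_r=T_{s,r}C_\alpha$ and $Z^{\{2\}}_r=C_s-C_\alpha$. Their sum is at most $C_r$ by \ref{T2}, so Proposition \ref{sandwich} applies and gives $C_{\mu^1_r}\ge T_{s,r}C_\alpha$. The reverse inequality follows from \ref{T1}.
\end{proof}

\begin{remark}
By \ref{T1} and \ref{T4}, $\mu^2_t$ is the least dispersed position at time $t$ of a label which starts from $\mu_s-\alpha$. This is the obstructed shadow of Nutz, Stebegg and Tan \cite{NST} and Br\"uckerhoff, Huesmann and Juillet \cite{BHJ}, which generalises the shadow of Beiglb\"ock and Juillet \cite{BJ16}. For a single step, its expression through a convex hull is due to Beiglb\"ock, Hobson and Norgilas \cite{BHN}. Our proofs do not rely on these identifications.
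\end{remark}

\begin{lemma}\label{equi}
Let $\phi:\R\to\R$ be convex and $s\le t$.
\begin{enumerate}[(i)]
\item\label{e1} We have $\limsup_nT^n_{s,t}\phi\le T_{s,t}\phi$.
\item\label{e2} If convex functions $\phi_l$ converge pointwise to $\phi$, then $T_{s,t}\phi_l\to T_{s,t}\phi$ and $\sup_n|T^n_{s,t}\phi_l-T^n_{s,t}\phi|\to0$ pointwise as $l\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\limsup_nT^n_{s,r}\phi$, $r\in[s,t]$, are convex and form a subsolution for $\mu$ by \eqref{H}. This gives \ref{e1}.

Let $x\in\R$ and $\delta>0$. By \eqref{H} and \ref{f2}, there is a compact interval $I\ni x$ at whose endpoints $C^n_1-C^n_0\le\delta$ for all $n$. For $l$ large, $|\phi_l-\phi|\le\delta$ on $I$. Lemma \ref{Tprop} \ref{T3}, applied for $\mu^n$ to $Z_r=T^n_{s,r}\phi_l-2\delta$, gives $T^n_{s,t}\phi_l-2\delta\le T^n_{s,t}\phi$ on $I$. The roles of $\phi$ and $\phi_l$ can be exchanged, and the same argument applies to $T_{s,t}$.
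\end{proof}

\subsection{Description of the limits}

\begin{proposition}\label{main}
Assume \eqref{H} and let $P\in\M(\mu)$. There exist laws $P^n\in\M(\mu^n)$ which converge to $P$ iff $P$ satisfies \eqref{crit}.
\end{proposition}

\begin{proof}
Suppose first that $P^n\to P$. Let $f$ be a continuous $[0,1]$-valued function of finitely many values of $X$ on $[0,s]$. For $r\ge s$, set $Z^n_r(x)=\E^{P^n}[f\,(X_r-x)^+]$, and define $Z_r$ in the same way under $P$. By Jensen's inequality, $C^n_r(x)-Z^n_r(x)=\E^{P^n}[(1-f)(X_r-x)^+]$ is nondecreasing in $r$.Hence $Z^n$ is a subsolution for $\mu^n$ and $Z^n_t\le T^n_{s,t}Z^n_s$. By Lemma \ref{fdd} below, $Z^n_r\to Z_r$ pointwise, so Lemma \ref{equi} \ref{e2} gives $Z_t\le\liminf_nT^n_{s,t}Z_s$. For $A\in\mathcal F_s$, the indicator $\mathbf 1_A$ is a $P$-almost sure limit of such functions $f$. Dominated convergence and another use of Lemma \ref{equi} \ref{e2} yield \eqref{crit}.

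Conversely, assume \eqref{crit}. The argument has three steps. We first turn \eqref{crit} into barriers for $\mu^n$. We then label the paths by their approximate past and rearrange the labels. Finally we check that the martingales so obtained are close to $P$.

\textbf{Step 1.} Let $a<b$ and $A\in\mathcal F_a$, and write $z_t=C^A_t$. We claim that
\begin{equation}\label{barrier}
\inf\left\{\sup_{t\in[a,b]}\|Y_t-z_t\|\ \middle|\ Y\text{ is a subsolution for }\mu^n\text{ on }[a,b]\right\}\underset{n\to+\infty}{\longrightarrow}0.
\end{equation}

The martingale property gives $0\le z_t-z_r\le C_t-C_r$ for $a\le r\le t$. Let $\omega>0$, take the subdivision $(t_j)_{j\le N}$ given by \ref{f3}, and set
\[
\eta_n=\max_{j<N}\left\|\left(z_{t_{j+1}}-T^n_{t_j,t_{j+1}}z_{t_j}\right)^+\right\|.
\]
The functions inside the norm tend to $0$ pointwise by \eqref{crit}. They are bounded by $C_1-C_0$, which vanishes at $\pm\infty$. They are also uniformly Lipschitz, since a convex function at bounded distance from a $1$-Lipschitz function is $1$-Lipschitz. Hence $\eta_n\to0$. Define
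\[
Y_t=T^n_{t_j,t}z_{t_j}-j\eta_n\quad\text{for }t\in[t_j,t_{j+1}),\qquad Y_b=z_b-N\eta_n.
\]
The map $t\mapsto C^n_t-Y_t$ is nondecreasing on $[t_j,t_{j+1})$, and on this interval
\[
C^n_t-Y_t\le C^n_{t_{j+1}}-T^n_{t_j,t_{j+1}}z_{t_j}+j\eta_n\le C^n_{t_{j+1}}-Y_{t_{j+1}}.
\]
So $Y$ is a subsolution for $\mu^n$. For $t\in[t_j,t_{j+1})$, both $z_t-z_{t_j}$ and $T^n_{t_j,t}z_{t_j}-z_{t_j}$ lie between $0$ and $\omega+2\sup_r\|C^n_r-C_r\|$. Therefore $\limsup_n\sup_t\|Y_t-z_t\|\le\omega$, which proves \eqref{barrier}.

\textbf{Step 2.} Fix dates $0=a_0<\dots<a_m=1$ and a finite partition $\mathcal D$ of $\R$ into intervals. For a label $k=(D_0,\dots,D_i)\in\mathcal D^{i+1}$ and $t\ge a_i$, let
\[
A_k=\{X_{a_0}\in D_0,\dots,X_{a_i}\in D_i\}\quad\text{and}\quad\nu^k_t=P(A_k,X_t\in\cdot).
\]
By induction on $i$, we construct measures $\alpha^{n,k}$ of mass $P(A_k)$ such that
\begin{equation}\label{ind}
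\sum_{k\in\mathcal D^{i+1}}\alpha^{n,k}=\mu^n_{a_i}\quad\text{and}\quad\sum_{k\in\mathcal D^{i+1}}\W_1(\alpha^{n,k},\nu^k_{a_i})\underset{n\to+\infty}{\longrightarrow}0.
\end{equation}

Labels are transferred by the Hoeffding--Fr\'echet coupling. If $\beta$ and $\nu$ have equal mass and $\chi$ is their comonotone coupling, the measures $\beta^D=\chi(\cdot\times D)$, $D\in\mathcal D$, have sum $\beta$ and satisfy $\sum_D\W_1(\beta^D,\nu|_D)\le\W_1(\beta,\nu)$. Splitting $\beta=\mu^n_0$ according to $\nu=\mu_0$ in this way gives \eqref{ind} for $i=0$.

Suppose that \eqref{ind} holds for some $i<m$. We apply Proposition \ref{rearr} to $\mu^n$ on $[a_i,a_{i+1}]$, with the initial measures $\alpha^{n,k}$ and $z^k_t=C_{\nu^k_t}$. For a set $S$ of labels, $z^S=C^A$ with $A=\bigcup_{k\in S}A_k\in\mathcal F_{a_i}$. By \eqref{H}, \eqref{ind} and \eqref{barrier}, the hypotheses hold with numbers $\delta_n\to0$. We get lifted peacocks $(\mu^{n,k}_t)$ over $\mu^n$ which start from $(\alpha^{n,k})$, and by \ref{f1} they satisfy $\W_1(\mu^{n,k}_{a_{i+1}},\nu^k_{a_{i+1}})\to0$. Splitting $\mu^{n,k}_{a_{i+1}}$ according to $\nu^k_{a_{i+1}}$ defines the measures $\alpha^{n,(k,D)}$ and gives \eqref{ind} for $i+1$.

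\textbf{Step 3.} Draw $X^n_0$ and a label $k\in\mathcal D$ with joint law $(\alpha^{n,k})_k$. Given a label $k\in\mathcal D^{i+1}$ at time $a_i$, continue $X^n$ along the lifted peacock of Step 2 until time $a_{i+1}$. Then use an independent randomisation to extend the label to $(k,D)$ with probability $\frac{d\alpha^{n,(k,D)}}{d\mu^{n,k}_{a_{i+1}}}(X^n_{a_{i+1}})$. By Section \ref{sec:lift}, the law of $X^n$ belongs to $\M(\mu^n)$.

The final label $(D^n_0,\dots,D^n_m)$ takes the value $k$ with probability $P(A_k)$. So we can couple $X^n$ with a process $X$ of law $P$ in such a way that $X_{a_i}\in D^n_i$ for all $i$. Since $\nu^k_{a_i}$ is carried by the last interval of the label $k$, \eqref{ind} gives $\E[\operatorname{dist}(X^n_{a_i},D^n_i)]\to0$. Let $\gamma>0$. Choose $\mathcal D$ so that its bounded intervals have length at most $\gamma$, and so that with probability at least $1-\gamma$ all the $X_{a_i}$ lie in bounded intervals. Then
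\[
\limsup_{n\to+\infty}\mathbb P\left(\max_{i\le m}|X^n_{a_i}-X_{a_i}|>2\gamma\right)\le\gamma.
\]
The dates and $\gamma$ are arbitrary. A diagonal argument therefore provides $P^n\in\M(\mu^n)$ such that $\E^{P^n}[\Phi_l]\to\E^P[\Phi_l]$ for each of the payoffs $\Phi_l$ of Lemma \ref{fdd}. By that lemma, $P^n\to P$.
\end{proof}

\begin{remark}
Proposition \ref{main} also identifies the limit of the values along unstable sequences. Suppose that $T^n_{s,t}C_\alpha$ has a limit for all $s<t$ and $\alpha\le\mu_s$. Then \eqref{crit} is the same condition along all subsequences. By Lemma \ref{fdd} \ref{a2}, $\MOT_\Phi(\mu^n)$ converges to the infimum of $\E^P[\Phi]$ over the laws $P\in\M(\mu)$ which satisfy it.
\end{remark}

\section{Stability of martingale transport with a continuum of marginals}\label{sec:stab}

\subsection{A criterion in terms of obstructed shadows}

\begin{proposition}\label{stab}
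Assume \eqref{H} and consider the following assertions.
\begin{enumerate}[(a)]
\item\label{sa} For all $s<t$ and all measures $\alpha\le\mu_s$, $T^n_{s,t}C_\alpha$ converges pointwise to $T_{s,t}C_\alpha$.
\item\label{sb} Every $P\in\M(\mu)$ is the limit of a sequence of laws $P^n\in\M(\mu^n)$.
\item\label{sc} The sequence $(\mu^n)$ is stable.
\end{enumerate}
Then \ref{sa} $\Rightarrow$ \ref{sb} $\Leftrightarrow$ \ref{sc}. If $\mu_s$ is atomless for a dense set of dates $s$, the three assertions are equivalent.
\end{proposition}

For arbitrary $\mu$, Propositions \ref{main} and \ref{stab} together show that the sequence is stable iff \eqref{crit} holds for all $P\in\M(\mu)$. The following lemma lets us discard exceptional dates.

\begin{lemma}\label{dense}
Assertion \ref{sa} holds as soon as, for each $s$ in a dense subset of $(0,1)$,
\begin{equation}\label{lower}
\forall t>s,\ \forall\alpha\le\mu_s,\qquad\liminf_{n\to+\infty}T^n_{s,t}C_\alpha\ge T_{s,t}C_\alpha.
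\end{equation}
\end{lemma}

\begin{proof}
Let $s<t$ and $\alpha\le\mu_s$ be arbitrary. Take $r\in(s,t)$ in the dense subset and set $\omega=\|C_r-C_s\|$. By Lemma \ref{Tprop} \ref{T2} and \ref{T4}, there is $\beta\le\mu_r$ with $C_\alpha\le C_\beta\le C_\alpha+\omega$. Using Lemma \ref{Tprop} \ref{T2} again,
\[
\liminf_nT^n_{s,t}C_\alpha\ge\liminf_nT^n_{r,t}C_\beta-\omega\ge T_{r,t}C_\beta-\omega\ge T_{s,t}C_\alpha-2\omega.
\]
As $r\downarrow s$, $\omega$ tends to $0$. We conclude with Lemma \ref{equi} \ref{e1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
For $P\in\M(\mu)$ and $A\in\mathcal F_s$, the family $(C^A_t)_{t\ge s}$ is a subsolution, and $C^A_s=C_\alpha$ for some $\alpha\le\mu_s$. Hence $C^A_t\le T_{s,t}C^A_s$. So \ref{sa} implies \eqref{crit}, and therefore \ref{sb}.

By Lemma \ref{fdd}, we always have $\liminf_n\MOT_\Phi(\mu^n)\ge\MOT_\Phi(\mu)$, and \ref{sb} gives the matching upper bound. Conversely, assume \ref{sc} and fix $r\ge1$. The sets
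\[
\left\{(\E^Q[\Phi_l])_{l\le r}\mid Q\in\M(\mu^n)\right\}\subset\R^r
\]
are convex, compact and uniformly bounded. By \ref{sc}, their support functions converge pointwise to that of the corresponding set for $\mu$. The sets thus converge in Hausdorff distance, and a diagonal argument in $r$ gives \ref{sb}.

Finally, assume \ref{sb} and let $s\in(0,1)$ be such that $\mu_s$ is atomless. Suppose first that $\alpha=\mu_s|_E$ for a Borel set $E$. Take any martingale with marginals $(\mu_r)_{r\le s}$, give it the label $1$ iff $X_s\in E$, and continue it along the lifted peacock of Lemma \ref{Tprop} \ref{T4}. We obtain $P\in\M(\mu)$ such that $C^A_t=T_{s,t}C_\alpha$ for $A=\{X_s\in E\}$. So \eqref{crit} gives the inequality in \eqref{lower} for this $\alpha$.

Since $\mu_s$ is atomless, indicator functions are weak-$*$ sequentially dense among the $[0,1]$-valued elements of $L^\infty(\mu_s)$. Hence for any $\alpha\le\mu_s$, the function $C_\alpha$ is a pointwise limit of call functions of restrictions of $\mu_s$. Lemma \ref{equi} \ref{e2} then gives \eqref{lower}, and Lemma \ref{dense} gives \ref{sa}.
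\end{proof}

\subsection{A criterion in terms of call prices}

Let $J$ be an open interval whose closure carries $\mu_1$. One may always take $J=\R$, and $J=(0,+\infty)$ is natural for a positive asset. We introduce the following condition.
\begin{itemize}
\item[(B)] For all $\epsilon,s\in(0,1)$ and every compact interval $I\subset J$, there are functions $B^n:[s,1]\times I\to\R$, defined for $n$ large, which are nondecreasing in $t$, converge uniformly to $0$, and are such that
\[
\forall t\in[s,1],\qquad C^n_t-(1-\epsilon)C_t-B^n_t\quad\text{is convex on }I.
\]
\end{itemize}
In words, $C^n-(1-\epsilon)C$ is locally the sum of a surface with nonnegative butterfly spreads and a small surface with nonnegative calendar spreads.

\begin{proposition}\label{explicit}
Assume \eqref{H}. If {\rm(B)} holds, then $(\mu^n)$ is stable. Suppose moreover that $\mu_t(dx)=\mathbf 1_J(x)p(t,x)\,dx$ for $t\in(0,1]$, where $p$ is positive and continuous on $(0,1]\times J$. Then $(\mu^n)$ is stable iff {\rm(B)} holds.
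\end{proposition}

\begin{proof}
Assume (B). It is enough to check \eqref{lower} for $s\in(0,1)$. Let $\alpha\le\mu_s$, $Z_r=T_{s,r}C_\alpha$ and $\delta>0$. Note that $0\le Z_r\le C_r\le C_1$. The function $C_1-C_0$ vanishes outside $J$ and at $\pm\infty$, so it is smaller than $\delta$ outside the interior of some compact interval $I\subset J$. Choose $\epsilon$ such that $\epsilon C_1<\delta$ on $I$, and set
\[
Z^n_r=(1-\epsilon)Z_r+\left(C^n_r-(1-\epsilon)C_r-B^n_r\right).
\]
These functions are convex on $I$, and $C^n_r-Z^n_r=(1-\epsilon)(C_r-Z_r)+B^n_r$ is nondecreasing in $r$. Moreover $Z^n\to Z+\epsilon(C-Z)$ uniformly on $[s,1]\times I$. So for $n$ large, $|Z^n-Z|\le\delta$ on $[s,1]\times I$, and $Z^n_r\le C_\alpha+2\delta$ at the endpoints of $I$. Lemma \ref{Tprop} \ref{T3}, applied for $\mu^n$ to $Z^n-2\delta$, gives $T^n_{s,t}C_\alpha\ge Z_t-3\delta$ on $I$. Outside $I$ we have $T^n_{s,t}C_\alpha\ge C_\alpha\ge Z_t-\delta$. This proves \eqref{lower}.

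Conversely, suppose that the sequence is stable and that $p$ is as stated. Then assertion \ref{sa} of Proposition \ref{stab} holds. By Scheff\'e's lemma and uniform integrability, $t\mapsto C_t$ is continuous on $(0,1]$. Fix $\epsilon$, $s$ and $I$, and let $I'\subset J$ be a compact interval whose interior contains $I$. Set
\[
\theta=\frac\epsilon2,\qquad c=\min_{[s,1]\times I'}p>0,\qquad\psi(x)=\frac{\theta c}4\operatorname{dist}(x,I)^2.
\]
Choose a subdivision $s=t_0<\dots<t_N=1$ such that, for $r\in[t_j,t_{j+1}]$,
\begin{equation}\label{mesh}
|p(r,\cdot)-p(t_j,\cdot)|\le\frac{\theta c}2\ \text{ on }I'\qquad\text{and}\qquad C_r-C_{t_j}\le\psi\ \text{ at the endpoints of }I'.
\end{equation}
Since $\psi''\le\theta c/2$, the functions $\theta C_{t_j}+C_r-C_{t_j}-\psi$ are convex on $I'$. They satisfy the hypotheses of Lemma \ref{Tprop} \ref{T3} on $[t_j,t_{j+1}]\times I'$ with $\phi=\theta C_{t_j}$. We now use \ref{sa} with $\alpha=\theta\mu_{t_j}$, and the fact that pointwise convergence of convex functions is locally uniform. This gives numbers $\eta_n\to0$ such that
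\begin{equation}\label{full}
\forall j<N,\qquad T^n_{t_j,t_{j+1}}(\theta C_{t_j})\ge\theta C_{t_j}+C_{t_{j+1}}-C_{t_j}-\eta_n\quad\text{on }I.
\end{equation}

Define $B^n_1=C^n_1-C_1+N\eta_n$ and, for $r\in[t_j,t_{j+1})$,
\[
B^n_r=C^n_r-T^n_{t_j,r}(\theta C_{t_j})-(1-\theta)C_{t_j}+j\eta_n.
\]
Then $B^n_{t_j}=C^n_{t_j}-C_{t_j}+j\eta_n$ for all $j\le N$. On $[t_j,t_{j+1})$, the map $r\mapsto B^n_r$ is nondecreasing by Lemma \ref{Tprop} \ref{T1}, and it is bounded from above by $B^n_{t_{j+1}}$ on $I$ by \eqref{full}. So $B^n$ is nondecreasing on $[s,1]$. It tends to $0$ uniformly, since $B^n_s$ and $B^n_1$ do. Lastly, for $r\in[t_j,t_{j+1})$,
\[
C^n_r-(1-\epsilon)C_r-B^n_r=T^n_{t_j,r}(\theta C_{t_j})+\left((1-\theta)C_{t_j}-(1-2\theta)C_r\right)-j\eta_n.
\]
By \eqref{mesh}, the term in parentheses has second derivative at least $\theta c/2$ on $I$, so the left-hand side is convex. For $r=1$ it equals $\epsilon C_1-N\eta_n$, which is convex too.
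\end{proof}

The next corollary requires no regularity of the marginals.

\begin{corollary}\label{cor}
Assume \eqref{H}. The sequence $(\mu^n)$ is stable as soon as, for each $s\in(0,1)$ and each compact interval $I\subset J$, one of the following conditions holds.
\begin{enumerate}[(i)]
\item\label{c1} (Calendar spreads.) We have $v_n(1)\to0$, where
\[
v_n(t)=\sup_{s=t_0\le\dots\le t_N=t}\ \sum_{j<N}\sup_I\left((C_{t_{j+1}}-C_{t_j})-(C^n_{t_{j+1}}-C^n_{t_j})\right)^+.
\]
\item\label{c2} (Butterfly spreads.) For each $\epsilon\in(0,1)$ and $n$ large, $\mu^n_t\ge(1-\epsilon)\mu_t$ on $I$ for all $t\in[s,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case \ref{c1}, $B^n_t=C^n_t-C_t+v_n(t)$ is nondecreasing in $t$ on $I$, and $C^n_t-(1-\epsilon)C_t-B^n_t=\epsilon C_t-v_n(t)$ is convex. In case \ref{c2}, take $B^n=0$.
\end{proof}

For surfaces which are smooth in time, \ref{c1} follows from $\int_s^1\sup_I(\partial_tC-\partial_tC^n)^+\,dt\to0$. Condition \ref{c2} holds when the densities converge locally uniformly to a positive continuous limit. If all the peacocks are constant on $[0,1)$, then \ref{c1} follows from \eqref{H}, and we recover the stability of the value for two marginals \cite{BP,Wi}.

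\begin{remark}
All our statements concern finite dimensional distributions. If the limit $P$ has continuous paths, a theorem of Aldous on uniformly integrable martingales \cite{Al} upgrades the convergence in Proposition \ref{main} to weak convergence in the Skorokhod topology. We make no such claim when $P$ has jumps, and we do not address rates of convergence for the values.
\end{remark}

\subsection{An example: binomial and trinomial trees}

Let $\mu_t=\mathcal N(0,t)$, with density $p(t,\cdot)$ for $t>0$. Fix $q\in(0,1]$ and let $(\xi_i)$ be independent, with $\mathbb P(\xi_i=\pm1)=q/2$ and $\mathbb P(\xi_i=0)=1-q$. Let $h=(qn)^{-1/2}$ and let $\mu^n_t$ be the law of $h\sum_{i\le nt}\xi_i$. The central limit theorem gives \eqref{H}. We show that this sequence is stable iff $q<1$.

Suppose that $q<1$, and fix $\epsilon$, $s$ and $I$. Let $\widetilde C^n_t$ be the piecewise affine interpolation of $C_t$ on $h\mathbb Z$. Both $C^n_t$ and $\widetilde C^n_t$ have a second derivative carried by $h\mathbb Z$, with mass $h(p(t,x)+o(1))$ at $x$, uniformly for $t\in[s,1]$ and $x\in I\cap h\mathbb Z$. For $C^n_t$, this is the local limit theorem for an aperiodic walk. Hence $C^n_t-(1-\epsilon)\widetilde C^n_t$ is convex on $I$ for $n$ large. Since $\partial_tC=p/2$ is continuous, $b_n=\sup_{[s,1]\times I}|\partial_t(\widetilde C^n-C)|$ tends to $0$. So (B) holds with
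\[
B^n_t=(1-\epsilon)(\widetilde C^n_t-C_t)+b_nt.
\]

Suppose now that $q=1$. Then $C^n_{(i+1)/n}=C^n_{i/n}$ on $h(2\mathbb Z+i+1)$, which carries $\mu^n_{(i+1)/n}$. By the equality case in Jensen's inequality, a martingale with marginals $\mu^n$ cannot jump over a point of this set at time $(i+1)/n$. Its steps are therefore $\pm h$, and $\M(\mu^n)$ contains only the law of the simple random walk. These laws converge to the Wiener measure, while $\M(\mu)$ has other elements \cite{MY}. By Proposition \ref{stab}, the sequence is not stable.

In the latter case, $\|C^n_{(i+1)/n}-C^n_{i/n}\|=O(h/\sqrt{i+1})$. So the total variation of $t\mapsto C^n_t-C_t$ for the supremum norm is bounded in $n$. With \eqref{H}, this shows that its $\rho$-variation tends to $0$ for every $\rho>1$. The exponent $1$ in Corollary \ref{cor} \ref{c1} thus cannot be increased.

\section{Appendix: convergence of finite dimensional distributions}

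\begin{lemma}\label{fdd}
Assume \eqref{H} and let $P^n\in\M(\mu^n)$.
\begin{enumerate}[(i)]
\item\label{a1} There is a fixed sequence $(\Phi_l)$ of bounded Lipschitz payoffs such that, for $P\in\M(\mu)$, we have $P^n\to P$ iff $\E^{P^n}[\Phi_l]\to\E^P[\Phi_l]$ for all $l$. In that case $\E^{P^n}[\Phi]\to\E^P[\Phi]$ for every payoff $\Phi$.
\item\label{a2} Some subsequence of $(P^n)$ converges to an element of $\M(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\Phi_l$ so that they determine the convergence of the finite dimensional distributions at rational dates. Let $\psi(x)=\sqrt{1+x^2}$. For $t<r$, the martingale property gives
\[
\E^{P^n}\left[\psi(X_r)-\psi(X_t)-\psi'(X_t)(X_r-X_t)\right]=\int_\R(C^n_r-C^n_t)\,\psi''\,dx\le2\|C^n_r-C^n_t\|.
\]
The random variable in the expectation is nonnegative. For $R,\gamma>0$, it is bounded away from $0$ on $\{|X_t|\le R,\ |X_r-X_t|\ge\gamma\}$. By tightness, \eqref{H} and right continuity, we deduce that
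\[
\lim_{r\downarrow t}\ \limsup_{n\to+\infty}P^n(|X_r-X_t|\ge\gamma)=0.
\]
So convergence extends from rational dates to all dates. The last claim of \ref{a1} follows from the uniform integrability of $(\mu^n_t)_n$ for each $t$.

For \ref{a2}, the finite dimensional distributions of $(P^n)$ are tight, so they all converge along a free ultrafilter. The limits are consistent. By uniform integrability, they are the distributions of a martingale with marginals $\mu$. The estimate above shows that this martingale is right continuous in probability, so it has a c\`adl\`ag modification, with law $P\in\M(\mu)$. Since the $\Phi_l$ are countably many, there is a subsequence along which $\E^{P^n}[\Phi_l]\to\E^P[\Phi_l]$ for all $l$, and \ref{a1} applies.
\end{proof}

\end{document}
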